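# Cohomology jump functors and exact sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Budur and Wang that the cohomology jump functors of a differential graded Lie algebra (DGLA) pair depend only on its homotopy type. The proof rests on one inclusion of cohomology jump ideals, valid for any short exact sequence of free complexes of finite rank. It uses neither minimal resolutions nor spectral sequences, and it needs the map of modules to be controlled in three degrees only.

## 1. Introduction

### 1.1. Motivation and overview

Suppose that a local system or a vector bundle is to be deformed so that its $i$-th cohomology keeps dimension at least $k$. The de Rham or Dolbeault complexes describing this problem are infinite-dimensional. When can they be traded for smaller ones without changing the answer, nilpotents included?

Without the constraint, this was answered by Goldman and Millson [GM88], following Deligne and Schlessinger–Stasheff. Dimca and Papadima [DP14] treated the reduced germs of jump loci at the trivial representation. The general answer is due to Budur and Wang [BW15]. To a DGLA $C$ and a $C$-module $M$ they attach subfunctors $\operatorname{Def}^i_k(C,M)$ of the deformation functor $\operatorname{Def}(C)$, and they prove the following.

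**Theorem 1.1** ([BW15, Theorems 1.2 and 3.16]). *Let $g=(g_1,g_2):(C,M)\to(D,N)$ be a morphism of DGLA pairs, with $g_1$ a $1$-equivalence and $g_2$ an $i$-equivalence. Then for every $k$, $g$ induces an isomorphism of functors*
$$\operatorname{Def}^i_k(C,M)\cong\operatorname{Def}^i_k(D,N).$$
*Hence pairs of the same $i$-homotopy type, that is, pairs joined by a zig-zag of such morphisms, have isomorphic functors $\operatorname{Def}^i_k$.*

This is the main theorem of [BW15]. The results there on bundles, local systems and representations come from applying it to pairs which are formal by Hodge theory. We do not revisit that geometric input.

In this article we prove Theorem 1.1, including the fact that the functors are well defined. Besides the standard definition of $\operatorname{Def}(C)$, we quote only two textbook facts on resolutions, stated in Section 2.

### 1.2. Jump ideals of complexes

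Over a field, a short exact sequence of complexes $0\to F\to P\to K\to0$ gives
$$\dim H^i(P)\le \dim H^i(F)+\dim H^i(K).$$
Over a ring, the condition $\dim H^i\ge k$ is cut out by a determinantal ideal $J^i_k$. Our starting point is that the inequality holds at the level of these ideals:
$$J^i_k(F)\cdot J^i_l(K)\subset J^i_{k+l-1}(P).\tag{1}$$
So if $H^i(K)$ vanishes over every residue field, then $J^i_k(F)\subset J^i_k(P)$. In Section 2 we apply this to the mapping cylinder of a morphism, and we obtain the opposite inclusion by transposition.

### 1.3. Jump functors of DGLA pairs

In Section 3 we deduce a sharper form of Theorem 1.1.

**Theorem 1.2.** *Let $g:(C,M)\to(D,N)$ be a morphism of DGLA pairs such that $H^{i-1}(g_2)$ is surjective, $H^i(g_2)$ is bijective, and $H^{i+1}(g_2)$ is injective. Then for every $k$, $\operatorname{Def}^i_k(C,M)$ is the preimage of $\operatorname{Def}^i_k(D,N)$ under $\operatorname{Def}(C)\to\operatorname{Def}(D)$. If in addition $g_1$ is a $1$-equivalence, then $g$ induces an isomorphism $\operatorname{Def}^i_k(C,M)\cong\operatorname{Def}^i_k(D,N)$.*

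The last sentence uses the Goldman–Millson theorem. That theorem is quoted in [BW15], and we prove it in Section 4 to make the argument complete.

### 1.4. Earlier work

The proof in [BW15] has three homological steps.

1. The ideals $J^i_k$ are shown to be independent of the resolution, by localizing and using the structure theory of minimal resolutions.
2. Their invariance under $q$-equivalences is proved separately, with minimal resolutions, Nakayama's lemma and a Tor criterion for freeness.
3. The hypothesis of the second step is checked by a spectral sequence comparison from [DP14, Theorem 3.7].

Here Proposition 2.3 replaces the first two steps at once. The third is not needed, since that proposition has hypotheses over residue fields only.

The theory has since been extended to $L_\infty$ pairs [BR18], [BD23] and to formal moduli problems [Doa22]. A comparison theorem for resonance varieties of commutative DGAs is given in [Suc26, §10]. We have not found (1), or the proof based on it, in the literature.

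The ingredients are classical. The proof of (1) is the block-triangular argument used for Fitting ideals of an extension of modules [Sta, Tag 07ZA]. A set-theoretic analogue of (1), for jump loci in local algebra, is [BMP22, Proposition 2.10]. The definitions of jump ideals and jump functors are those of [BW15]. Reading the gauge action as conjugation is standard. Section 4 follows the usual method of successive approximation, as in [GM88], [Yek12], [DR12], and we claim no novelty for it.

### 1.5. Notation

Rings are commutative and noetherian. We write $A$ for an Artinian local $\mathbb C$-algebra of finite type, and $m$ for its maximal ideal, so that $A/m=\mathbb C$. A map of complexes $f$ is a *$q$-equivalence* if $H^j(f)$ is bijective for $j\le q$ and injective for $j=q+1$.

For a map $u$ of free $R$-modules of finite rank, $I_t(u)$ is the ideal of its $t\times t$ minors. It equals $R$ for $t\le0$, and it equals $0$ if $t$ exceeds the number of rows or of columns. These ideals are independent of the bases and decrease as $t$ grows. Adding zero rows or columns does not change them, and $I_{t+n}(u\oplus \mathrm{id}_{R^n})=I_t(u)$.

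## 2. Jump ideals of complexes

In this section we compare the jump ideals of the source and the target of a morphism. Fix a ring $R$. A complex of $R$-modules is *finite free* if each term is free of finite rank. It need not be bounded. A *residue field* of $R$ is a quotient by a maximal ideal.

**Definition 2.1.** The **cohomology jump ideals** of a finite free complex $F$ are
$$J^i_k(F)=I_{\operatorname{rank}F^i-k+1}(d^{i-1}\oplus d^i).$$

For a ring map $R\to S$ we clearly have
$$J^i_k(F\otimes_RS)=J^i_k(F)\,S.\tag{2}$$
Over a field, $d^{i-1}\oplus d^i$ has rank $\dim F^i-\dim H^i(F)$. So if $H^i(F\otimes R/\mathfrak p)=0$ for a maximal ideal $\mathfrak p$, then $J^i_1(F)\not\subset\mathfrak p$. Therefore
$$J^i_1(F)=R\quad\text{if }H^i(F\otimes\kappa)=0\text{ for every residue field }\kappa.\tag{3}$$

**Lemma 2.2.** *The inclusion (1) holds for every exact sequence $0\to F\to P\to K\to0$ of finite free complexes.*

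*Proof.* Split the sequence in each degree. After reordering rows and columns,
$$d_P^{i-1}\oplus d_P^i=\begin{pmatrix}u&*\\0&v\end{pmatrix},\qquad u=d_F^{i-1}\oplus d_F^i,\quad v=d_K^{i-1}\oplus d_K^i.$$
An $s$-minor of $u$ times a $t$-minor of $v$ is an $(s+t)$-minor of this matrix. Thus $I_s(u)I_t(v)\subset I_{s+t}(d_P^{i-1}\oplus d_P^i)$ for $s,t\ge0$. This remains true for negative $s$ or $t$, since lowering an index below $0$ does not change the left side and can only enlarge the right side. Now take $s=\operatorname{rank}F^i-k+1$ and $t=\operatorname{rank}K^i-l+1$. ∎

**Proposition 2.3.** *Let $f:F\to G$ be a morphism of finite free complexes.*

*(a) If $H^i(f\otimes\kappa)$ is surjective and $H^{i+1}(f\otimes\kappa)$ is injective for every residue field $\kappa$, then $J^i_k(F)\subset J^i_k(G)$ for all $k$.*

*(b) If $H^{i-1}(f\otimes\kappa)$ is surjective and $H^{i}(f\otimes\kappa)$ is injective for every residue field $\kappa$, then $J^i_k(F)\supset J^i_k(G)$ for all $k$.*

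*Proof.* (a) Let $T$ be the complex with $T^j=F^j\oplus F^{j+1}$ and $d(x,y)=(y,0)$. Put $P=G\oplus T$. This is the mapping cylinder of $f$, in convenient coordinates. Apart from zero rows and columns, $d_T^{i-1}\oplus d_T^i$ is an identity matrix of size $\operatorname{rank}F^i+\operatorname{rank}F^{i+1}=\operatorname{rank}T^i$. Hence
$$J^i_k(P)=J^i_k(G).$$

The map $x\mapsto(fx,x,dx)$ embeds $F$ as a subcomplex of $P$. In each degree its image is the graph of a linear map, so the quotient $K$ is finite free, with $K^j\cong G^j\oplus F^{j+1}$. In particular $0\to F\to P\to K\to0$ stays exact after tensoring with $\kappa$. Since $T\otimes\kappa$ is acyclic, the long exact sequence reads
$$H^i(F\otimes\kappa)\xrightarrow{f}H^i(G\otimes\kappa)\to H^i(K\otimes\kappa)\to H^{i+1}(F\otimes\kappa)\xrightarrow{f}H^{i+1}(G\otimes\kappa).$$
By hypothesis the middle term vanishes, so $J^i_1(K)=R$ by (3). Lemma 2.2 with $l=1$ gives $J^i_k(F)\subset J^i_k(P)=J^i_k(G)$.

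(b) Let $F^\vee$ be the complex with $\operatorname{Hom}_R(F^j,R)$ in degree $-j$ and with the transposed differentials. Transposition preserves minors, so $J^{-i}_k(F^\vee)=J^i_k(F)$, and likewise for $G$. The map $H^{-j}(f^\vee\otimes\kappa)$ is the transpose of $H^j(f\otimes\kappa)$. Hence (a) applies to $f^\vee:G^\vee\to F^\vee$ in degree $-i$. ∎

To pass to other complexes we use two standard facts.

* **(F1)** [Har77, Lemma III.12.3]. A bounded above complex $E$ of $R$-modules with finitely generated cohomology has a *resolution*, that is, a quasi-isomorphism $F\to E$ with $F$ finite free and bounded above.
* **(F2)** [Wei94, Theorem 10.4.8]. Between bounded above complexes of projective modules, morphisms in the derived category are the same as homotopy classes of chain maps. In particular, isomorphisms in the derived category are the classes of homotopy equivalences.

**Definition-Proposition 2.4.** *For $E$ and $F$ as in (F1), set $J^i_k(E)=J^i_k(F)$. This ideal is the same for all resolutions.*

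*Proof.* Two resolutions are homotopy equivalent by (F2). A homotopy equivalence remains one over every residue field, so both parts of Proposition 2.3 apply. ∎

**Corollary 2.5.** *Formula (2) and Proposition 2.3 also hold for bounded above complexes of free modules of any rank with finitely generated cohomology.*

*Proof.* For such a complex $E$, a resolution $F\to E$ is a homotopy equivalence by (F2). Hence $F\otimes S\to E\otimes S$ is a resolution for every ring map $R\to S$, which gives (2). Given $f:E\to E'$, apply Proposition 2.3 to the composite $F\to E\to E'\to F'$, whose last arrow is a homotopy inverse of a resolution of $E'$. The two outer arrows induce isomorphisms on cohomology over every residue field. ∎

## 3. Jump functors of DGLA pairs

In this section we recall the functors and prove Theorem 1.2.

As in [BW15], DGLAs and their modules are defined over $\mathbb C$ and graded by $\mathbb N$. A **DGLA pair** $(C,M)$ consists of a DGLA $(C,d)$ and a complex $(M,d_M)$ with a graded action of $C$. This means that the bracket of $C$ acts as the graded commutator of operators, and $d\alpha$ acts as $[d_M,\alpha]$. Again as in [BW15], $M$ is assumed bounded above with finite-dimensional cohomology. A morphism $(C,M)\to(D,N)$ consists of a DGLA map $g_1$ and a chain map $g_2$ with $g_2(\alpha\xi)=g_1(\alpha)g_2(\xi)$.

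Write
$$\operatorname{MC}(C;A)=\{\omega\in C^1\otimes m\mid d\omega+\tfrac12[\omega,\omega]=0\}.$$
The group $\exp(C^0\otimes m)$, with the Campbell–Hausdorff product, acts on this set by the gauge action
$$e^\lambda\cdot\omega=e^{\operatorname{ad}\lambda}\omega+\frac{1-e^{\operatorname{ad}\lambda}}{\operatorname{ad}\lambda}(d\lambda).\tag{4}$$
By definition, $\operatorname{Def}(C)(A)$ is the set of orbits [GM88].

For $\omega\in\operatorname{MC}(C;A)$, the operator $(d_M+\omega)^2$ is the action of $d\omega+\frac12[\omega,\omega]=0$. So we have the **Aomoto complex**
$$M_\omega=(M\otimes A,\ d_M+\omega).$$
It is a bounded above complex of free $A$-modules, and $M_\omega\otimes_AA/m=M$.

**Definition-Proposition 3.1.** *The orbits of those $\omega$ with $J^i_k(M_\omega)=0$ form a subfunctor $\operatorname{Def}^i_k(C,M)$ of $\operatorname{Def}(C)$, the **cohomology jump functor**.*

*Proof.* The subcomplexes $M\otimes m^n$ form a finite filtration of $M_\omega$ whose quotients are finite sums of copies of $(M,d_M)$. Hence $M_\omega$ has finite-dimensional cohomology, and $J^i_k(M_\omega)$ is defined.

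An element $\lambda\in C^0\otimes m$ acts nilpotently on $M\otimes A$, and $[\lambda,d_M]=-d\lambda$ as operators. Therefore
$$e^\lambda(d_M+\omega)e^{-\lambda}=e^{\operatorname{ad}\lambda}(d_M+\omega)=d_M+e^\lambda\cdot\omega.$$
So gauge equivalent elements have isomorphic Aomoto complexes, and hence equal jump ideals.

Finally, if $A\to A'$ sends $\omega$ to $\omega'$, then $M_{\omega'}=M_\omega\otimes_AA'$. Corollary 2.5 gives $J^i_k(M_{\omega'})=J^i_k(M_\omega)A'$, so the vanishing of the ideal is preserved. ∎

**Proof of Theorem 1.2.** Let $\omega\in\operatorname{MC}(C;A)$. The map
$$g_2\otimes\mathrm{id}_A:M_\omega\to N_{g_1\omega}$$
is a chain map. Its reduction to the only residue field of $A$ is $g_2$, which satisfies the hypotheses of both parts of Proposition 2.3. By Corollary 2.5,
$$J^i_k(M_\omega)=J^i_k(N_{g_1\omega}).$$
This proves the first assertion. If $g_1$ is a $1$-equivalence, then $\operatorname{Def}(C)\to\operatorname{Def}(D)$ is an isomorphism by Theorem 4.1 below, and the second assertion follows from the first. ∎

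An $i$-equivalence satisfies the conditions on $g_2$, so Theorem 1.1 follows.

**Remark 3.2.** None of the conditions on $g_2$ can be dropped when $i\ge1$. Take $C=D=\mathbb Cx$ with $x$ in degree $1$, $g_1=\mathrm{id}$, $A=\mathbb C[t]/(t^2)$ and $\omega=x\otimes t$. Let $L$ be the trivial module $\mathbb C$ in degree $i$. Let $U_j$ be the module with zero differential and basis $u,xu$ in degrees $j,j+1$. At $\omega$, the modules $0$, $L$, $U_{i-1}$, $U_i$ have $J^i_1$ equal to $A$, $0$, $(t)$, $(t)$ respectively. So each of the natural maps
$$L\hookrightarrow U_{i-1},\qquad L\to0,\qquad 0\to L,\qquad U_i\twoheadrightarrow L$$
changes $\operatorname{Def}^i_1$. Each fails exactly one of the four injectivity and surjectivity conditions.

## 4. Deformations without constraints

In this section we prove the remaining ingredient. The argument is independent of Section 2 and of Theorem 1.2.

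**Theorem 4.1** ([GM88]). *If a DGLA map $\varphi:C\to D$ is a $1$-equivalence, then $\operatorname{Def}(C)(A)\to\operatorname{Def}(D)(A)$ is bijective for every $A$.*

*Proof.* Fix $n\ge1$. Say that an element has *order $n$* if its coefficients lie in $m^n$, and write $\equiv$ for congruence modulo elements of order $n+1$. The bracket of an element of order $n$ with one of order $1$ is $\equiv0$. In particular, (4) gives $e^\lambda\cdot\omega\equiv\omega-d\lambda$ for $\lambda$ of order $n$.

For $j=0$ and $j=1$ we have the following.

> $(*)$ Let $a\in C^{j+1}\otimes m^n$ and $b\in D^j\otimes m^n$ satisfy $da\equiv0$ and $\varphi a\equiv db$. Then $a\equiv dx$ and $b\equiv\varphi x+dy$ for some $x\in C^j\otimes m^n$ and $y\in D^{j-1}\otimes m^n$.

To see this, work with coefficients in the vector space $m^n/m^{n+1}$. Since $H^{j+1}(\varphi)$ is injective, $a=dx$ for some $x$. Then $b-\varphi x$ is a cocycle. Since $H^j(\varphi)$ is surjective, adding a cocycle to $x$ makes it a coboundary.

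*Surjectivity.* Let $\eta\in\operatorname{MC}(D;A)$. Suppose that $\omega\in C^1\otimes m$ is such that
$$a=d\omega+\tfrac12[\omega,\omega]\quad\text{and}\quad b=\varphi\omega-\eta$$
have order $n$. For $n=1$ we can take $\omega=0$. The Leibniz and Jacobi identities give $da=[d\omega,\omega]=[a,\omega]\equiv0$. The Maurer–Cartan equation for $\eta$ gives
$$\varphi a=db+[\eta,b]+\tfrac12[b,b]\equiv db.$$
Take $x,y$ from $(*)$ with $j=1$. Replace $\omega$ by $\omega-x$, and $\eta$ by $e^{-y}\cdot\eta$. The new $a$ and $b$ are congruent to $a-dx$ and $b-\varphi x-dy$, so they have order $n+1$. Since $m$ is nilpotent, after finitely many steps $a=b=0$. Then $\omega\in\operatorname{MC}(C;A)$ maps into the orbit of the original $\eta$.

*Injectivity.* Let $\omega,\omega'\in\operatorname{MC}(C;A)$ satisfy $e^b\cdot\varphi\omega=\varphi\omega'$, with $b\in D^0\otimes m$. Suppose that $a=\omega-\omega'$ and $b$ have order $n$, which is automatic for $n=1$. Subtracting the two Maurer–Cartan equations gives $da\equiv0$, and the gauge relation gives $\varphi a\equiv db$. Since $D^{-1}=0$, statement $(*)$ with $j=0$ gives $x$ of order $n$ with $a\equiv dx$ and $b\equiv\varphi x$.

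Replace $\omega$ by $e^x\cdot\omega$, and $e^b$ by $e^be^{-\varphi x}$. The gauge relation is preserved. The new $a$ and $b$ are congruent to $a-dx$ and $b-\varphi x$, so they have order $n+1$. After finitely many steps $a=0$. Hence the original $\omega$ lies in the orbit of $\omega'$. ∎
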